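\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\p{{\mathfrak p}}
\def\1{\mathbf 1}

\begin{document}

\title[Maximal Betti numbers]{Scarf complexes and the maximal Betti numbers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how large the Betti numbers of a monomial ideal with $r$ generators can be. In five variables we find the asymptotic maximum of every Betti number, and show that the maximal number of irreducible components is $(35/36+o(1))r^2$. This settles a problem left open by Agnarsson, Felsner and Trotter. For first syzygies we also settle six variables and give an asymptotically sharp estimate as the number of variables grows. For powers of square-free ideals we disprove the conjecture that the extremal examples are resolved by their Scarf complexes, and show that the optimal bounds depend on the characteristic.
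\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Bayer, Peeva and Sturmfels, \cite{BPS}, the minimal free resolution of a generic monomial ideal $M$ is supported on a simplicial complex, the Scarf complex. Wulcan, \cite{W}, showed that Scarf complexes also govern the residue current of any cellular resolution of $M$. Let $M^*$ be obtained from $M$ by adding high powers of the variables as ``ghost generators''. Then the current has one nonzero entry for each facet of the Scarf complex of $M^*$, and the annihilators of the entries are the irreducible components of $M$. Thus the Betti numbers, the number of irreducible components and the size of the current are all face numbers, and it is natural to ask how large they can be.

Let $\beta_i(n,r)$ be the largest $i$th Betti number of $S/M$, where $M$ is a monomial ideal with at most $r$ generators in a polynomial ring $S$ in $n$ variables. The \emph{Upper Bound Problem} of \cite{BPS} is to determine these numbers. They are bounded in terms of cyclic polytopes, but this bound is not sharp for $n=4$ and $r\geq13$. Ho\c sten and Morris, \cite{HM}, proved that $\beta_2(n,r)=\binom r2$ exactly when $r\le\lambda_n$, where $\lambda_n$ is the number of maximal intersecting families of subsets of an $n$-set. Agnarsson, Felsner and Trotter, \cite{AFT}, showed that the limit
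\[
\mu_n=\lim_{r\to\infty}\beta_2(n,r)/r^2
\]
exists, that $\mu_4=3/8$, and that $24/50\le\mu_5\le40/81$; see also \cite{Ag} and \cite{OR}. To our knowledge $\mu_n$ has remained unknown for every $n\geq5$.

Some of our steps resemble the treatment of non-Artinian ideals in \cite{W}. There the ideal is examined at one monomial prime at a time, and the ghost generators, which originate in \cite{BPS}, absorb the remaining variables, so that every piece is recorded by a face of a single complex. We use similar devices, but no analysis.

In Section \ref{fixed} we prove that
\[
\mu_5=\frac{35}{72},\qquad \mu_6=\frac{1297}{2596},\qquad \frac12-\mu_n=\frac{1+o(1)}{\lambda_n}\quad\text{as }n\to\infty .
\]
The main result, Theorem \ref{five}, solves the Upper Bound Problem in five variables asymptotically, for all Betti numbers and for the number of irreducible components. We do not obtain the exact values of $\beta_i(5,r)$, nor the exact value of $\mu_n$ for $n\geq 7$. The reduction to a finite problem is Proposition \ref{reduction}, which is proved in Section \ref{proofof}. Apart from its error term it is essentially contained in \cite{AFT} and \cite{OR}. What is new is the solution of the finite problem, which we compare with matchings in a graph of intersecting families.

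In Section \ref{powers} we turn to the upper bound problem for powers. Among square-free ideals $I$ with $q$ generators, the Betti numbers of $I^t$ are largest when $I$ is the \emph{extremal ideal} $\E_q$, see \cite{C}. It is conjectured that $\E_q^t$ is always resolved by its Scarf complex, see \cite{EFSS} and \cite{CDF}. This is known for $q\le4$ and for $t\le2$, \cite{EFSS}, and for $t=3$, \cite{CDF}. Theorem \ref{universal} uses ghost generators to realize the homology of a prescribed simplicial complex in the resolution of $\E^t_q$. It follows that the conjecture fails whenever $q\geq9$ and $t\geq6$.

\section{Preliminaries and background}\label{prelim}
Let $S=\Bbbk[z_1,\ldots,z_n]$, where $\Bbbk$ is any field and $n\geq2$. We write $[n]=\{1,\ldots,n\}$. For $K\subset[n]$ we let $K^c$ be its complement, $\1_K$ its indicator vector, and $\p_K$ the prime ideal $(z_i)_{i\in K}$.

Let $M$ be a monomial ideal. The \emph{label} of a set $\sigma$ of minimal generators is their least common multiple. By the Taylor resolution, the multigraded Betti number $\beta_{i,m}(S/M)$ is the dimension of the $i$th homology of the complex whose basis in degree $i$ consists of the $i$-element sets with label $m$. Its differential is the simplicial one, with the terms of smaller label omitted; see \cite[Chapter 4]{MS}. The \emph{Scarf complex} $\Delta_M$ consists of the sets whose label is shared by no other set.

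A \emph{configuration} is a finite set $V\subset\mathbb R^n$ in which no two points agree in any coordinate and no point is coordinatewise smaller than another. Replacing the coordinates by their ranks $1,2,\ldots$, we regard $V$ as the set of exponents of the minimal generators of a generic ideal. For $u\neq v$ put
\[
K(u,v)=\{i:\ u_i>v_i\},
\]
so that $K(v,u)=K(u,v)^c$. The pair $\{u,v\}$ is an edge of the Scarf complex if and only if no third point lies below the coordinatewise maximum of $u$ and $v$, that is,
\begin{equation}\label{edge}
K(w,u)\cap K(w,v)\neq\emptyset\quad\text{for all }w\in V\setminus\{u,v\}.
\end{equation}
We then call $\{u,v\}$ an \emph{edge} of $V$.

We need the following facts from \cite{BPS}; see also \cite[Chapters 5 and 6]{MS}.

(A) If no two minimal generators of $M$ have the same positive degree in any variable, then $\beta_i(S/M)$ is the number of $i$-element faces of $\Delta_M$.

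(B) Breaking all ties among the exponents of the generators does not decrease any Betti number. (To break the ties at zero, first multiply $M$ by $z_1\cdots z_n$.) Hence $\beta_i(n,r)$ is attained by a configuration. In particular $\beta_2(n,r)$ is the maximal number of edges of a configuration with at most $r$ points.

(C) Let $M^*=M+(z_1^D,\ldots,z_n^D)$, where $D$ exceeds all exponents of the generators of $M$. The number of irreducible components of $M$ equals that of $M^*$, which is $\beta_n(S/M^*)$. If $M$ comes from a nonempty configuration, then $\Delta_{M^*}$ is a triangulation of the $(n-1)$-simplex, and its boundary consists of the proper subsets of the set of ghost generators $z_i^D$.

A family of nonempty subsets of $[n]$ is \emph{intersecting} if any two members meet. Let $\Lambda_n$ be the set of maximal intersecting families, so that $\lambda_n=|\Lambda_n|$. These are the intersecting families that contain exactly one set from each pair $\{K,K^c\}$, and they are closed under taking supersets. An example is the \emph{dictator} $\{K: i\in K\}$.

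If $P\neq[n]$ is a minimal member of $\M\in\Lambda_n$, then $P^c$ meets all other members. Replacing $P$ by $P^c$ therefore gives another element of $\Lambda_n$. This move is called a \emph{flip}; compare \cite{Me}. Two families have the same \emph{parity} if they differ on an even number of pairs $\{K,K^c\}$. There are two parity classes, and every flip goes from one to the other.

\section{Ideals in a fixed number of variables}\label{fixed}
We say that a configuration $A\subset\mathbb R^n$ is \emph{split} if for each $a\in A$ the family
\[
\K_a=\{K(a,b):\ b\in A,\ b\neq a\}
\]
is intersecting, and there is a nonempty proper subset $P_a\subset[n]$ such that every member of $\K_a$ meets both $P_a$ and $P_a^c$. Let $\rho_n$ be the largest size of a split configuration. It is finite by Proposition \ref{bounds} below.

\begin{prop}\label{reduction}
For fixed $n\geq2$,
\[
\beta_2(n,r)=\Big(1-\frac1{\rho_n}\Big)\frac{r^2}2+O(r^{2-1/n}).
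\]
\end{prop}

We postpone the proof to Section \ref{proofof} and first compute $\rho_n$.

A \emph{decision tree} is a finite rooted binary tree in which the two edges leaving each inner node are labeled by complementary sets $K$ and $K^c$. We say that the node \emph{asks about} $K$. Each $\M\in\Lambda_n$ reaches one leaf, by following the labels that belong to $\M$. A leaf is \emph{ambiguous} if at least two families reach it.

\begin{prop}\label{bounds}
{\rm(a)} If every flip has at least one end in the set $\mathcal C\subset\Lambda_n$, then $\rho_n\le|\mathcal C|$. In particular $\rho_n$ is at most the size of either parity class, and so $\rho_n\le\lambda_n/2$.

{\rm(b)} The number of ambiguous leaves of any decision tree is at most $\rho_n$.
\end{prop}

\begin{proof}
(a) Let $A$ be split, and let $\Lambda(a)$ be the set of maximal intersecting families that contain $\K_a$. The sets $\Lambda(a)$ are pairwise disjoint, since $K(a,b)$ and $K(b,a)$ are complementary.

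Both $\K_a\cup\{P_a\}$ and $\K_a\cup\{P_a^c\}$ are intersecting, so $\Lambda(a)$ has two distinct elements $\M$ and $\M'$. Let $P$ be minimal in $\M\setminus\M'$. Since $\M'$ is closed under supersets, $P$ is minimal in $\M$. Moreover $P\neq[n]$ and $P\notin\K_a$. Flipping $P$ in $\M$ thus gives another element of $\Lambda(a)$. Hence each $\Lambda(a)$ meets $\mathcal C$.

(b) For each $i\in[n]$ we order the leaves linearly as follows. At every inner node exactly one of the two labels contains $i$, and we place all leaves of that branch above all leaves of the other. Let the $i$th coordinate of a leaf be its rank in this order. Then $K(a,b)$ is the label on the side of $a$ at the node where the paths to $a$ and $b$ part.

Now keep only the ambiguous leaves. Suppose that $\M\neq\M'$ both reach $a$. Then $\K_a\subset\M\cap\M'$, so $\K_a$ is an intersecting family of nonempty sets. Choose $P_a\in\M\setminus\M'$. Since $P_a\in\M$ and $P_a^c\in\M'$, every member of $\K_a$ meets both sets. Thus the ambiguous leaves form a split configuration.
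\end{proof}

The orders in (b) are modeled on the lexicographic construction in \cite{HM}. That decision trees produce matchings is familiar from the theory of evasiveness, see \cite{F}.

\begin{ex}
Let $n=4$. Asking about $\{1,2\}$ and $\{1,3\}$ gives four ambiguous leaves. Apart from the four dictators, $\Lambda_4$ has eight elements, whose $2$-element members form either a star or a triangle. Every flip has one of these four stars as an end. Hence $\rho_4=4$, and we recover $\mu_4=3/8$.
\end{ex}

\begin{thm}\label{rho}
We have $\rho_5=36$ and $\rho_6=1298$. Moreover $\rho_n=(1/2-o(1))\lambda_n$ as $n\to\infty$.
\end{thm}

\begin{proof}
The $2$-element members of $\M\in\Lambda_n$ form a graph $G(\M)$ in which any two edges meet. Such a graph is empty, a star or a triangle. The only families that contain a singleton are the dictators, and their graphs are the stars with $n-1$ edges.

\emph{Five variables.} Each graph $G$ as above belongs to exactly one family that is not a dictator. This family consists of $G$, the $3$-sets whose complement is not in $G$, and all larger sets. A flip either adds or removes one edge of the graph, or exchanges a dictator with the other family that has the same graph. So every flip has as one end a non-dictator whose graph has $0$, $2$ or $4$ edges. There are $1+30+5=36$ such families, and hence $\rho_5\le36$.

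We describe a decision tree in which these $36$ families reach distinct ambiguous leaves. Order the $2$-sets lexicographically. Ask about them in this order, omitting the last one, $\{4,5\}$, and stop at the first that belongs to $\M$. If there is none, we are at a leaf, which is reached by the empty graph and by the single edge $\{4,5\}$.

Otherwise let $e=\{a,b\}$, $a<b$, be the edge found. Let $\Gamma$ be the graph whose vertices are the later $2$-sets that meet $e$, two of them being adjacent if they meet. If $b=5$, then $\Gamma$ is a nonempty clique. If $b<5$, it consists of two cliques, and these are joined because $\{a,5\}$ meets $\{b,5\}$. Thus $\Gamma$ is connected, and we can list its vertices as $x_1,\ldots,x_k$ so that each $x_j$ with $j<k$ has a neighbor $x_{j'}$ with $j'>j$. Ask about $x_1,\ldots,x_{k-1}$, and stop at the first that belongs to $\M$. There are two cases.
\begin{itemize}
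\item If there is none, we are at a leaf, which is reached by the graphs $\{e\}$ and $\{e,x_k\}$.
\item If we find $x_j$, ask about all remaining $2$-sets except $x_{j'}$. If none of them belongs to $\M$, we are at a leaf, which is reached by the graphs $\{e,x_j\}$ and $\{e,x_j,x_{j'}\}$. Otherwise ask about $x_{j'}$ as well, so that $G(\M)$ is known, and stop.
\end{itemize}
The empty graph and the $30$ graphs with two edges reach distinct ambiguous leaves. Each star with four edges reaches a further leaf, which it shares with a dictator. Hence $\rho_5\geq36$.

\emph{Six variables.} A non-dictator is given by its graph $G$ and a choice of one set from each of the ten complementary pairs of $3$-sets. The only condition is that every $3$-set containing an edge of $G$ is chosen. So the non-dictators with graph $G$ form a cube under flips. Its dimension is the number of pairs in which neither set contains an edge:
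\[
\begin{array}{l|ccccccc}
G&\emptyset&\text{edge}&2\text{-star}&3\text{-star}&4\text{-star}&5\text{-star}&\text{triangle}\\ \hline
\text{number}&1&15&60&60&30&6&20\\
\text{dimension}&10&6&3&1&0&0&0
\end{array}
\]
The cubes of positive dimension contain $1024+960+480+120=2584$ families.

Ask about all $2$-sets. In a cube of positive dimension, go on to ask about all its free pairs but one. This gives $1292$ ambiguous leaves. Each $5$-star shares its leaf with a dictator, which gives six more. Hence $\rho_6\geq1298$.

For the upper bound we count a parity class. Two dictators differ on $16$ pairs. The family of the triangle on $\{i,j,k\}$ consists of the sets that contain at least two of these points, and it differs from the dictator of $i$ on $8$ pairs. The non-dictator of a $5$-star is one flip away from a dictator, and the family of a $4$-star is two flips away. Thus the class that does not contain the dictators consists of half of each cube of positive dimension and the six $5$-stars. It has $1298$ elements, so $\rho_6\le1298$.

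\emph{Many variables.} Say that $H$ and $H'$ \emph{cross} if each of $H,H^c$ meets each of $H',H'^c$. Let $\H$ be a family of at least two pairwise crossing sets. We claim that
\begin{equation}\label{cross}
2\rho_n\geq\#\{\M\in\Lambda_n:\ \text{some minimal member of $\M$ lies in }\H\}.
\end{equation}
Ask about all pairs $\{K,K^c\}$ that contain no member of $\H$. Let $C$ be the set of families that give a fixed sequence of answers, and suppose that $H\in\H$ is a minimal member of some $\M\in C$. Then $\M$ contains no proper subset of $H$ or of $H^c$. Since the members of $\H$ cross, we have asked about all these subsets, so no family in $C$ contains any of them. Consequently the pair $\{H,H^c\}$ can be flipped in every family in $C$, and the result lies in $C$. Asking about all remaining pairs except this one gives $|C|/2$ ambiguous leaves. This proves \eqref{cross}.

Let $k=\lfloor n/2\rfloor$. A maximal intersecting family on $[2k]$ may contain an arbitrary choice of one set from each complementary pair of $k$-sets. Hence $\log_2\lambda_n\geq\frac12\binom{2k}k\geq c\,2^n/\sqrt n$ for some $c>0$. A family is determined by its minimal members, so the number of families with fewer than $2^n/n^2$ minimal members is at most $(en^2)^{2^n/n^2}=o(\lambda_n)$.

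Let $\H$ consist of $n^3$ independent uniformly random subsets of $[n]$. They cross pairwise with probability at least $1-2n^6(3/4)^n$. A family with at least $2^n/n^2$ minimal members has none of them in $\H$ with probability at most $(1-n^{-2})^{n^3}\le e^{-n}$. By Markov's inequality, for large $n$ there is a pairwise crossing $\H$ that misses at most $2e^{-n}\lambda_n$ such families. Now \eqref{cross} gives $2\rho_n\geq(1-o(1))\lambda_n$, and Proposition \ref{bounds} gives $2\rho_n\le\lambda_n$.
\end{proof}

Since $\mu_n=\frac12(1-1/\rho_n)$ by Proposition \ref{reduction}, this proves the statements about $\mu_n$ in the introduction. In five variables the ghost generators allow us to pass from edges to all faces.

\begin{thm}\label{five}
Up to errors $O(r^{9/5})$ we have
\[
\beta_2(5,r)=\tfrac{35}{72}r^2,\quad
\beta_3(5,r)=\tfrac{35}{18}r^2,\quad
\beta_4(5,r)=\tfrac{175}{72}r^2,\quad
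\beta_5(5,r)=\tfrac{35}{36}r^2 .
\]
The maximal number of irreducible components of a monomial ideal with at most $r$ generators in five variables is $\frac{35}{36}r^2+O(r^{9/5})$. All these bounds are attained, up to the error term, by generic Artinian ideals.
\end{thm}

\begin{proof}
Let $M$ come from a configuration with at most $r$ points and with $e$ edges. The faces of $\Delta_{M^*}$ that contain no ghost generator are exactly the faces of $\Delta_M$. Hence $\Delta_{M^*}$ has $e+O(r)$ edges.

By (C), adding the set of all five ghost generators as a facet turns $\Delta_{M^*}$ into a simplicial $4$-sphere. Its face numbers satisfy the Dehn--Sommerville equations
\[
f_2=4f_1-10f_0+20,\qquad f_3=5f_1-15f_0+30,\qquad f_4=2f_1-6f_0+12 .
\]
By (A), the Betti numbers $\beta_2,\beta_3,\beta_4,\beta_5$ of $S/M^*$ are therefore $e$, $4e$, $5e$, $2e$, up to $O(r)$. They bound those of $S/M$ from above.

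By Proposition \ref{reduction} and Theorem \ref{rho}, the maximum of $e$ is $\frac{35}{72}r^2+O(r^{9/5})$. The upper bounds now follow from (B). For the lower bounds, take $M^*$ for an optimal configuration with at most $r-5$ points. Finally, (C) shows that the maximal number of irreducible components is at most $\beta_5(5,r+5)$, and that the same ideals $M^*$ attain the stated value.
\end{proof}

By \cite[Theorem 5.3]{W}, the nonzero entries of the residue current of a cellular resolution of a generic ideal correspond bijectively to its irreducible components. We obtain the following.

\begin{cor}
Let $M\subset\mathbb C[z_1,\ldots,z_5]$ be a generic monomial ideal with $r$ generators. The residue current of any cellular resolution of $M$ has at most $\frac{35}{36}r^2+O(r^{9/5})$ nonzero entries, and the constant is optimal.
\end{cor}

\begin{remark}
A graph has order dimension at most $n$ if it is a subgraph of the graph of a configuration in $\mathbb R^n$. The construction in Section \ref{proofof} shows that every $\rho_n$-colorable graph has dimension at most $n$. Proposition \ref{reduction} shows that large complete $(\rho_n+1)$-partite graphs do not. Thus every $36$-colorable graph has dimension at most $5$, every $1298$-colorable graph has dimension at most $6$, and neither number can be increased.
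\end{remark}

\section{Proof of Proposition \ref{reduction}}\label{proofof}
We begin with the lower bound. Let $A$ be a split configuration with $\rho_n$ points. Replace each $a\in A$ by a chain of points
\[
a+j\varepsilon(\1_{P_a}-\1_{P_a^c}),\qquad j=1,2,\ldots,
\]
where $\varepsilon>0$ is small, and the chains have nearly equal lengths and $r$ points in total. For two points $w,u$ of the chain of $a$, the set $K(w,u)$ is $P_a$ or $P_a^c$. For $w$ in the chain of $a$ and $v$ in the chain of $b\neq a$, we have $K(w,v)=K(a,b)$. In particular we have a configuration.

Let $u$ and $v$ lie in the chains of $a$ and $b\neq a$. If $w$ lies in the chain of a third point $c$, then \eqref{edge} holds because $\K_c$ is intersecting. If $w$ lies in the chain of $a$, it holds because $K(a,b)$ meets both $P_a$ and $P_a^c$, and similarly for $b$. So all pairs from different chains are edges, and there are $(1-1/\rho_n)r^2/2-O(1)$ such pairs.

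For the upper bound, let $V$ be a configuration with at most $r$ points and put $k=\lceil r^{1/n}\rceil$. In each coordinate, divide the points into $k$ consecutive groups of size at most $\lceil r/k\rceil$. This partitions $V$ into \emph{cells}, indexed by $[k]^n$. The indices of two nonempty cells cannot differ by a nonzero multiple of $(1,\ldots,1)$, since no point of $V$ lies below another. Hence there are at most $k^n-(k-1)^n\le nk^{n-1}$ nonempty cells. Call two points \emph{separated} if they lie in different groups in every coordinate. Only $O(r^2/k)$ pairs are not separated.

We now localize at the primes $\p_K$. The \emph{profile} $\pi(v)$ of $v\in V$ is the family of nonempty sets $K\subset[n]$ such that no point $w$ in the cell of $v$ has $w_i<v_i$ for all $i\in K$. In other words, it records the primes $\p_K$ at which $z^v$ remains a minimal generator of the ideal generated by its cell. We claim that
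\begin{equation}\label{profile}
K(v,u)\in\pi(v)\quad\text{for every separated edge }\{u,v\}.
\end{equation}
Indeed, suppose that $w$ is in the cell of $v$ and that $w_i<v_i$ for all $i\in K(v,u)$. By separation $w\neq u$ and $K(w,u)=K(v,u)$. This set is disjoint from $K(w,v)$, contrary to \eqref{edge}.

Discard every point that is the only one in its cell with its profile. At most $2^{2^n}nk^{n-1}$ points are discarded, and they lie on $O(rk^{n-1})$ edges. For each remaining point $v$ choose $v'\neq v$ with the same cell and profile, and put $P_v=K(v,v')$. Every $K\in\pi(v)$ meets $P_v$, for otherwise $v_i<v_i'$ for all $i\in K$, whereas $K\in\pi(v')$. By symmetry $K$ also meets $P_v^c$.

Let $G$ be the graph formed by the separated edges between remaining points, and let $A$ be a clique in $G$. For $a\in A$, the family $\{K(a,b):b\in A,\ b\neq a\}$ is intersecting, by \eqref{edge} with $w=a$. By \eqref{profile} it is contained in $\pi(a)$, so its members meet both $P_a$ and $P_a^c$. Thus $A$ is split, and $|A|\le\rho_n$.

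By Tur\'an's theorem $G$ has at most $(1-1/\rho_n)r^2/2$ edges. The edges of $V$ outside $G$ number $O(r^2/k+rk^{n-1})=O(r^{2-1/n})$. In view of (B), Proposition \ref{reduction} follows.

\section{Powers of square-free ideals}\label{powers}
In this section $S$ has one variable $x_A$ for each nonempty $A\subset[q]$. The extremal ideal is
\[
\E_q=(\epsilon_1,\ldots,\epsilon_q),\qquad \epsilon_i=\prod_{A\ni i}x_A .
\]
For $u\in\mathbb Z^q$ write $u(A)=\sum_{i\in A}u_i$. The minimal generators of $\E_q^t$ are the monomials $\epsilon^u$ with $u\in\mathbb N^q$ and $u([q])=t$, and the exponent of $x_A$ in $\epsilon^u$ is $u(A)$.

These ideals are not generic, but they have so many variables that one expects most ties to be broken by some $x_A$. We will use ghost generators to absorb exactly those variables that would break the ties we wish to keep.

\begin{thm}\label{universal}
Let $\Delta$ be a simplicial complex on $[k]$ with minimal nonfaces $W_1,\ldots,W_s$, where $s\geq1$ and $2\le|W_j|<k$ for all $j$. For all sufficiently large $q$ and $t$ there is a monomial $m$ such that, over any field,
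\[
\beta_{i,m}(S/\E_q^t)=\dim\widetilde H_{i-s-2}(\Delta;\Bbbk)\quad\text{for all }i.
\]
Moreover $m$ is the label of a set of exactly $k+s$ minimal generators, and no other minimal generator divides $m$.
\end{thm}

\begin{proof}
Put $c_j=2(k-|W_j|)-1\geq1$ and $N_j=1+c_j(|W_j|-1)$. Let $q$ be so large that $[q]\setminus[k]$ contains distinct elements $w_1,\ldots,w_s$ and disjoint sets $Y_1,\ldots,Y_s$, avoiding the $w_j$, with $|Y_j|=N_j$. Let $L\subset\mathbb Z^q$ consist of the unit vectors $e_1,\ldots,e_k$ and the \emph{ghosts}
\[
g_j=2\cdot\1_{[k]\setminus W_j}-c_j\1_{W_j}-e_{w_j}+\1_{Y_j},\qquad j=1,\ldots,s .
\]
Every vector in $L$ has coordinate sum $1$. Put $h(A)=\max_{u\in L}u(A)$ and $B=\{w_1,\ldots,w_s\}$. The definitions give the following three properties.
\begin{enumerate}
\item If $A\cap[k]$ is nonempty and disjoint from $W_j$, then $g_j(A)\geq1$.
\item If $J\subset[k]$ meets $W_j$, then $g_j(J\cup B)\le2(k-|W_j|)-c_j-1=0$.
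\item If $p\in[k]$, then $g_j(\{p\}\cup Y_j)\geq N_j-c_j\geq1$.
\end{enumerate}

We first show that if $u\in\mathbb Z^q$ has coordinate sum $1$ and $u(A)\le h(A)$ for all $A$, then $u\in L$. If all vectors in $L$ take the same value on a set $A$, then so does $u$, by the inequalities for $A$ and its complement. Hence $u$ vanishes outside $[k]\cup B\cup\bigcup Y_j$. Taking $A=\{w_j,y\}$ with $y\in Y_j$, we also see that $u_y=-u_{w_j}$; call this number $t_j$. Since $h(\{w_j\})=0$ we have $t_j\geq0$. Taking for $A$ one element from each $Y_j$ gives $\sum t_j\le1$. There are now two cases.

Suppose that all $t_j$ vanish. For $p\in[k]$ the set $J=[k]\setminus\{p\}$ meets every $W_j$, so $h(J\cup B)=1$ by (2). Thus $u(J)\le1$, that is, $u_p\geq0$. It follows that $u$ is one of $e_1,\ldots,e_k$.

Suppose instead that $t_j=1$. Then $u$ agrees with $g_j$ outside $[k]$. For $p\in[k]$ let $A=\{p\}\cup Y_j\cup(B\setminus\{w_j\})$. By (3) we have $g_j(A)\geq1$, while all other vectors in $L$ have value at most $1$ on $A$. Hence $u(A)\le g_j(A)$, that is, $u_p\le(g_j)_p$. Since the coordinate sums agree, $u=g_j$.

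Now choose $v\in\mathbb N^q$ such that $v+L\subset\mathbb N^q$, and put $t=v([q])+1$. By enlarging $v$ we obtain every sufficiently large $t$. Let $m$ be the least common multiple of the monomials $\epsilon^{v+u}$, $u\in L$. By what we have just shown, these are the only minimal generators of $\E_q^t$ that divide $m$. A subset $\sigma\subset L$ has label $m$ if and only if it meets each of the sets
\[
F_A=\{u\in L:\ u(A)=h(A)\}.
\]

We identify $e_p$ with $p$ and determine these sets. For $y\in Y_j$ we have $F_{\{y\}}=\{g_j\}$. If $J\subset[k]$ meets every $W_j$, then $F_{J\cup B}=J$ by (2). Conversely, suppose that $F_A$ contains no ghost, and let $J=A\cap[k]$. If $J$ is empty, then $F_A=[k]$. Otherwise $F_A=J$ and $h(A)=1$, so $J$ meets every $W_j$ by (1).

A set $J$ meets every $W_j$ precisely when $[k]\setminus J$ is a face of $\Delta$. Therefore $\sigma$ has label $m$ if and only if it contains all $s$ ghosts and $\sigma\cap[k]\notin\Delta$. The part of the Taylor complex with label $m$ is thus the chain complex of the full simplex on $[k]$ relative to $\Delta$, with a face of dimension $d$ placed in degree $d+1+s$. Its $i$th homology is $\widetilde H_{i-s-2}(\Delta;\Bbbk)$.
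\end{proof}

\begin{ex}\label{nine}
Let $k=3$, $W_1=\{1,3\}$ and $W_2=\{2,3\}$, so that $\Delta$ is the disjoint union of an edge and a point. Then $c_j=1$ and $N_j=2$, and the construction works for all $q\geq9$ and $t\geq6$. For $\E_9^6$ the five generators are
\[
f_p=\epsilon_p\cdot\epsilon_1\epsilon_2\epsilon_3\epsilon_4\epsilon_5\quad(p=1,2,3),\qquad
\epsilon_2^3\epsilon_5\epsilon_6\epsilon_7,\qquad \epsilon_1^3\epsilon_4\epsilon_8\epsilon_9 .
\]
Their least common multiple $m$ is the label of exactly three sets: the whole set, and the two sets obtained by omitting $f_1$ or $f_2$. So $m$ is not the label of a face of the Scarf complex, although $\beta_{4,m}=1$.
\end{ex}

\begin{cor}
If $q\geq9$ and $t\geq6$, then the Scarf complex of $\E_q^t$ does not support a free resolution. For all sufficiently large $q$ and $t$, the maximal Betti numbers of $I^t$, over all square-free monomial ideals $I$ with $q$ generators, depend on the characteristic of $\Bbbk$.
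\end{cor}

\begin{proof}
If a labeled complex supports a resolution, then every multidegree with a nonzero Betti number is the label of one of its faces. So the first statement follows from Example \ref{nine}.

For the second, let $\Delta$ be the six-vertex triangulation of the real projective plane, whose minimal nonfaces are ten triples. By Theorem \ref{universal}, some $\beta_{i,m}(S/\E_q^t)$ is larger in characteristic $2$ than in characteristic $0$. No multigraded Betti number is smaller in characteristic $2$, by the universal coefficient theorem. Hence the total Betti numbers of $\E_q^t$ differ, and by \cite{C} these are the maxima in question.
\end{proof}

We have not determined the smallest $q$ and $t$ for which the Scarf complex of $\E_q^t$ fails to support a resolution. In particular the cases $t=4$ and $t=5$ remain open.

\begin{thebibliography}{EFSS}

\bibitem[Ag]{Ag} {\sc G. Agnarsson}: {\it Extremal graphs of order dimension 4}, Math. Scand. 90 (2002), 5--12.

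\bibitem[AFT]{AFT} {\sc G. Agnarsson, S. Felsner, W. T. Trotter}: {\it The maximum number of edges in a graph of bounded dimension, with applications to ring theory}, Discrete Math. 201 (1999), 5--19.

\bibitem[BPS]{BPS} {\sc D. Bayer, I. Peeva, B. Sturmfels}: {\it Monomial resolutions}, Math. Res. Lett. 5 (1998), 31--46.

\bibitem[C+]{C} {\sc S. Cooper, S. El Khoury, S. Faridi, S. Mayes-Tang, S. Morey, L. \c Sega, S. Spiroff}: {\it Simplicial resolutions of powers of square-free monomial ideals}, Algebr. Comb. 7 (2024).

\bibitem[CD+]{CDF} {\sc T. Chau, A. Duval, S. Faridi, T. Holleben, S. Morey, L. \c Sega}: {\it Realizing resolutions of powers of extremal ideals}, Combinatorial Theory (2025).

\bibitem[EFSS]{EFSS} {\sc S. El Khoury, S. Faridi, L. \c Sega, S. Spiroff}: {\it The Scarf complex and Betti numbers of powers of extremal ideals}, J. Pure Appl. Algebra 228 (2024).

\bibitem[F]{F} {\sc R. Forman}: {\it Morse theory and evasiveness}, Combinatorica 20 (2000), 489--504.

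\bibitem[HM]{HM} {\sc S. Ho\c sten, W. D. Morris}: {\it The order dimension of the complete graph}, Discrete Math. 201 (1999), 133--139.

\bibitem[Me]{Me} {\sc A. Meyerowitz}: {\it Maximal intersecting families}, European J. Combin. 16 (1995), 491--501.

\bibitem[MS]{MS} {\sc E. Miller, B. Sturmfels}: {\it Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem[OR]{OR} {\sc P. Ossona de Mendez, P. Rosenstiehl}: {\it Homomorphism and dimension}, Combin. Probab. Comput. 14 (2005), 861--872.

\bibitem[W]{W} {\sc E. Wulcan}: {\it Residue currents constructed from resolutions of monomial ideals}, Math. Z. 262 (2009), 235--253.

\end{thebibliography}

\end{document}
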